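\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Short geodesics on shape space are minimizing]{Short geodesics on spaces of immersions and shapes are length minimizing}
\author{Claude}
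\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Sobolev metrics of every real order $s\ge1$, and the elastic metrics with a term of order zero, on the space of immersions of a closed manifold into Euclidean space. In every dimension and codimension we prove that short geodesics through embeddings are the unique length minimizers among all paths of immersions. It follows that nearby embedded shapes have a unique optimal reparametrization, a unique minimizing geodesic and a unique Fr\'echet mean, all of which are smooth. For the pullback of the generalized Ebin metric, which has no term of order zero, we obtain the minimizing property on shape space near strictly convex hypersurfaces. The proofs use a calibration that tolerates arbitrary degeneration of the competing surfaces.
\end{abstract}

\maketitle

\section{Introduction}
Bauer, Klassen, Preston and Su \cite{BKPS} introduced the generalized Ebin metric on full-ranked vector-valued one-forms with the aim of comparing surfaces. Its pullback under $f\mapsto df$ is the first order metric $\int_M|\nabla h|^2\vol_f$ on the space $\Imm(M,\RR^n)$ of immersions of an $m$-manifold $M$. They left the geometry of this pullback for later study. It is the prototype of the elastic metrics of \cite{Su}, and it is the leading term of the first of the Sobolev metrics $\int_M(1+\Delta_f)^sh\cdot h\,\vol_f$ of \cite{BHM11,BHM20}.

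In all of these frameworks one computes a geodesic between two surfaces and takes its length as their distance. In this article we ask whether this is correct: is a short geodesic a shortest path?

\subsection*{Contributions of the article}
Let $G$ be a Sobolev metric of real order $s\geq1$ or an elastic metric with a term of order zero. The dimensions $1\le m<n$ are arbitrary. We prove the following.
\begin{enumerate}
\item Any two immersions close to a given embedding are joined by a smooth geodesic which is the unique length minimizer among \emph{all} paths of immersions (Theorem~\ref{thm:imm}). For $m\ge2$ the range $s\ge1$ is sharp.
\item On shape space, any two shapes close to an embedded one have a unique optimal reparametrization and a unique minimizing geodesic. Finitely many such shapes have a unique Fr\'echet mean. All of these are smooth (Theorem~\ref{thm:shape}).
\item For the metric of \cite{BKPS} itself, any two shapes close to a strictly convex hypersurface are joined by a unique minimizing geodesic, which is smooth (Theorem~\ref{thm:convex}).
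\end{enumerate}
The first two items follow from a single inequality, Theorem~\ref{thm:main}. It also shows that the minimizer is stable when the endpoint is matched only as a measure, as in varifold-based algorithms.

Closeness of the endpoints refers to the $C^\infty$-topology. Nothing is assumed of the competing paths, which may self-intersect and have arbitrarily large curvature and distortion. We make no claim about distant endpoints or about geodesics through self-intersecting immersions. Without a term of order zero we treat only the convex case.

\subsection*{Background and motivation}\mbox{}

\noindent\emph{Connections to weak Riemannian geometry.}
If a metric is strong on some Sobolev completion, which requires $s>\frac m2+1$, then short geodesics of parametrized immersions minimize by the Gauss lemma. For a weak metric the Gauss lemma only applies to competitors inside a normal neighborhood, and such a neighborhood need not contain any metric ball; see \cite{BBM,DHM}. Comparison with all paths is known for some metrics with special structure. Examples are Brenier's theorem for the Euler equations \cite{Brenier}, its counterpart for the $H^{\mathrm{div}}$-metric due to Gallou\"et and Vialard \cite{GV}, and explicitly solvable metrics on curves \cite{YMSM}. On a diffeomorphism group all velocities live in one fixed Sobolev space. For immersions the Sobolev space moves with the competitor, and short paths can degenerate its geometry. To our knowledge the minimizing property was open for the weak metrics considered here on surfaces.

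\smallskip
\noindent\emph{Connections to shape analysis.}
Bauer, Harms and Michor proved that Sobolev metrics give a positive distance between embedded shapes \cite{BHM11} and have locally well-posed geodesic equations \cite{BHM20}. Optimal reparametrizations of curves were studied by Bruveris \cite{Bru}. For surfaces, Bauer, Maor and Wirth \cite{BMW} obtained global existence of minimizers of Sobolev regularity for strong, curvature-weighted metrics of order at least three. The distance and the completion of the ambient space of all one-forms were studied by Cavallucci and Su \cite{CS}. Numerical work on surfaces uses metrics of order one or two, which are weak \cite{Su,BCHH,HSKCB}.

\smallskip
\noindent\emph{The method.}
We construct an approximate solution of the Hamilton--Jacobi equation on the whole space of immersions. Its error is measured by a truncated height and tilt excess. Such functionals come from geometric measure theory. Their use as a relative energy is borrowed from the weak-strong uniqueness theorems of Jerrard and Smets \cite{JS} and of Fischer, Hensel, Laux and Simon \cite{FHLS}. The main new step is Proposition~\ref{prop:ham}: the nonlocal Hamiltonian has a Taylor expansion at an embedding whose remainder is bounded by the excess, uniformly over all immersions. On the competitor we use only Stokes' theorem and the spectral theorem, so its Sobolev constants never appear.

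\section{Notation}
\subsection{Spaces of immersions}
Let $M$ be a closed, connected, oriented manifold of dimension $1\le m<n$. We write $\Imm$ for the space of smooth immersions $M\to\RR^n$ and $\Diff$ for the group of smooth orientation-preserving diffeomorphisms of $M$. Let $\Gr\subset\Lambda^m\RR^n$ be the Grassmannian of oriented $m$-planes, and let $\Pi_\tau$ be the orthogonal projection onto $\tau\in\Gr$. An immersion $f$ has a metric $g_f$, a volume form $\vol_f$ and a Gauss map $\tau_f\colon M\to\Gr$. As in \cite{BKPS} we use the Moore--Penrose inverse to write the derivative of $h\colon M\to\RR^n$ as a square matrix,
\[
\nabla h=dh\,(df)^+ .
\]
For a vector field $V$ on $\RR^n$ we then have $\nabla(V\circ f)=DV(f)\Pi_{\tau_f}$.

\subsection{Sobolev and elastic metrics}
Let $Q_\tau$ be an inner product on the space $\{U\in\RR^{n\times n}:U=U\Pi_\tau\}$ which depends smoothly on $\tau\in\Gr$. Define the self-adjoint elliptic operator $A_f\ge1$ by
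\[
\int_MA_fh\cdot k\,\vol_f=\int_M\big(h\cdot k+Q_{\tau_f}(\nabla h,\nabla k)\big)\vol_f ,
\]
and put
\[
G_f(h,k)=\int_MA_f^sh\cdot k\,\vol_f .
\]
We always assume one of the following:
\begin{itemize}
\item $Q(U,V)=\tr(UV^T)$, so that $A_f=1+\Delta_f$, and $s\ge1$ is real;
\item $Q$ is arbitrary and $s=1$.
\end{itemize}

Let $\norm h_{1,f}^2=\int A_fh\cdot h\,\vol_f$. This is at most $G_f(h,h)$, and it is comparable to $\int(|h|^2+|\nabla h|^2)\vol_f$ with constants independent of $f$. The dual norm is $\norm\cdot_{-1,f}$. An $\RR^n$-valued $m$-form $p$ acts as the functional $p(k)=\int p\cdot k$. When $f$ is given, a function $q$ is identified with the functional $q\vol_f$. All pairings are extended complex bilinearly.

There is a finite complex measure $\kappa$ on $\{\operatorname{Re}z\le\frac12\}$ such that
\begin{equation}\label{eq:cauchy}
\lambda^{-s}=\int(\lambda-z)^{-1}d\kappa(z)\qquad(\lambda\ge1).
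\end{equation}
For $s=1$ it is the Dirac mass at $0$. For $s>1$ it is $\frac1{2\pi}z^{-s}dy$ on the line $z=\frac12+iy$, by Cauchy's formula. Since $|\lambda-z|\ge\lambda/2$, the spectral theorem gives, for every immersion $f$,
\begin{equation}\label{eq:res}
\norm{(A_f-z)^{-1}\ell}_{1,f}\le2\norm\ell_{-1,f}\qquad(\operatorname{Re}z\le\tfrac12).
\end{equation}

\subsection{Geodesics and distances}
A path is a piecewise $C^1$ curve $f\colon[0,1]\to\Imm$. Its energy is $E(f)=\frac12\int_0^1G_f(\dot f,\dot f)dt$. The geodesic distance $\dist(f_0,f_1)$ is the infimum of the lengths of connecting paths, so that $\frac12\dist^2=\inf E$. On the shape space $\Imm/\Diff$ we use
\begin{equation}\label{eq:quot}
\dist([f_0],[f_1])=\inf_{\ph\in\Diff}\dist(f_0,f_1\circ\ph).
\end{equation}
The Hamiltonian is $H(f,\ell)=\frac12\ell(A_f^{-s}\ell)$. A geodesic is a smooth path $\gamma$ whose momentum $p=A_\gamma^s\dot\gamma\,\vol_\gamma$ satisfies
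\begin{equation}\label{eq:geo}
\dot p(k)=\tfrac12\,\partial_fG_\gamma(\dot\gamma,\dot\gamma)[k]=-\partial_fH(\gamma,p)[k]\quad\text{for all }k .
\end{equation}
It is horizontal if $p$ is normal to $\gamma$. By Noether's theorem this holds at all times if it holds at one.

\section{Comparing an immersion with an embedding}
From now on we fix a smooth embedding $e$, and we put $\mu=\vol_e$ and $r=m+12$. The $C^j$-norms on $M$ refer to $g_e$. The constants $C,c>0$ and those implicit in $O(\cdot)$ depend only on $e$, $Q$ and $s$. In this section $\gamma$ is a smooth map with $\norm{\gamma-e}_{C^r}\le\eps$ for a small $\eps$, while $f\in\Imm$ is arbitrary.

\subsection{The excess}
Let $\pi\colon U\to M$ be the projection of a small tubular neighborhood of $e(M)$. Let $\zeta\in C_c^\infty(U)$ be equal to $1$ near $e(M)$. The map
\[
\Theta(y)=y+\zeta(y)\,(\gamma-e)(\pi y)
\]
is a diffeomorphism of $\RR^n$ which is $C^r$-close to the identity and satisfies $\Theta\circ e=\gamma$. We extend a function or form $w$ on $M$ to $\RR^n$ by
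\[
\tilde w=(\Theta^{-1})^*(\zeta\,\pi^*w).
\]
Then $\gamma^*\tilde w=w$ and $\norm{\tilde w}_{C^j}\le C\norm w_{C^j}$ for $j\le8$. We also use the $m$-form $\sigma=\zeta\pi^*\mu$. It is closed near $e(M)$ and satisfies $\int\gamma^*\sigma=\mu(M)$.

Put $\xi=f-\gamma$ and $M_0=\{|\xi|^2+|d\xi|_{g_e}^2\le\eta^2\}$. Here $\eta>0$ is fixed so small that the following holds on $M_0$ whenever $\eps\le\eta$: the points $f$ and $\Theta^{-1}f$ lie in the interior of $\{\zeta=1\}$, and $\frac12g_e\le g_f\le2g_e$. Choose a smooth nondecreasing function $\rho$ with $\rho(a)=a$ for $a\le\eta^2/2$ which is constant for $a\ge\eta^2$. Set
\[
\vartheta=\rho(|\xi|^2+|d\xi|^2),\qquad\chi=\rho'(|\xi|^2+|d\xi|^2).
\]
On $M_0$ the function $\vartheta$ is comparable to $|\xi|^2+|d\xi|^2$. Off $M_0$ it is a positive constant, and $\chi=0$ there. Everywhere $|1-\chi|\le C\vartheta$.

Let $\Gamma=\{(\gamma(x),\tau_\gamma(x)):x\in M\}\subset\RR^n\times\Gr$ and $\theta=\min\{1,\dist(\cdot,\Gamma)^2\}$. We define the parametrized and the unparametrized \emph{excess} of $f$ over $\gamma$ by
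\begin{align*}
Y(f)&=\int_M\vartheta\,(\mu+\vol_f)+\Big|\int_Mf^*\sigma-\mu(M)\Big|,\\
Z(f)&=\int_M\theta(f,\tau_f)\vol_f+\Big|\int_Mf^*\sigma-\mu(M)\Big| .
\end{align*}
Since $\theta(f,\tau_f)\le C\vartheta$, we have $Z\le CY$. Clearly $Y(f)=0$ only for $f=\gamma$. The functional $Z$ is invariant under $\Diff$, and
\begin{equation}\label{eq:Zzero}
Z(f)=0\quad\Longrightarrow\quad[f]=[\gamma].
\end{equation}
Indeed, if $Z(f)=0$, then $f(M)\subset\gamma(M)$ and $\gamma^{-1}\circ f$ is a covering of degree one. We will also use repeatedly that
\begin{equation}\label{eq:lip}
|F|\le C\norm F_{C^1}\sqrt\theta\qquad\text{if $F\in C^1(\RR^n\times\Gr)$ vanishes on $\Gamma$.}
\end{equation}

\subsection{Surface integrals}
By a surface integral we mean a functional $I(f)=\int_MF(f,\tau_f)\vol_f$. In the next lemma it is important that the linear term contains no derivative of $\xi$.

\begin{lem}\label{lem:taylor}
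Let $I$ be a surface integral with $\norm F_{C^4}\le1$. Its first variation at $\gamma$ is a continuous vector-valued $m$-form $a=O(1)$, and
\[
I(f)=I(\gamma)+\int_M\chi\,a\cdot\xi+O(Y(f)).
\]
If $a=0$, then $I(f)=I(\gamma)+O(Z(f))$.
\end{lem}

\begin{proof}
We regard $m$-forms on $\RR^n$ as functions on $\RR^n\times\Gr$. Let $\tau_0=\tau_\gamma\circ\pi\circ\Theta^{-1}$ and define the form
\[
\omega_y(\tau)=\zeta(\Theta^{-1}y)\,\big\langle F(y,\tau_0)\tau_0+\nabla_\tau F(y,\tau_0),\,\tau\big\rangle,\qquad\tau_0=\tau_0(y).
\]
Since $\Gr$ lies in the unit sphere, the vector $\nabla_\tau F\in T_{\tau_0}\Gr$ is orthogonal to $\tau_0$. Hence $F-\omega=O(|\tau-\tau_0(y)|^2)$ for $y$ near $\gamma(M)$. In particular $F-\omega$ and its differential vanish on $\Gamma$.

Let $c_1=\int\gamma^*\omega/\mu(M)$ and $\omega'=\Theta^*(\omega-c_1\sigma)$. Then $\int e^*\omega'=0$, so Hodge theory gives $e^*\omega'=d\beta_0$ with $\norm{\beta_0}_{C^3}\le C$. On $U$ we have
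\[
\omega'=\pi^*e^*\omega'+d\mathcal K\omega'+\mathcal Kd\omega',
\]
where $\mathcal K$ is the homotopy operator of the radial retraction. Forms in the range of $\mathcal K$ are zero at all points of $e(M)$. Put $\beta=(\Theta^{-1})^*\big(\zeta(\pi^*\beta_0+\mathcal K\omega')\big)$. Then $\omega-c_1\sigma-d\beta$ is zero at all points of $\gamma(M)$. Therefore
\[
F=c_1\sigma+d\beta+F_1,\qquad|c_1|+\norm{F_1}_{C^2}\le C,
\]
where $F_1$ and $\nabla_\tau F_1$ vanish on $\Gamma$. By Stokes' theorem,
\begin{equation}\label{eq:decomp}
I(f)-I(\gamma)=c_1\Big(\int f^*\sigma-\mu(M)\Big)+\int F_1(f,\tau_f)\vol_f .
\end{equation}

Let $a=\nabla_yF_1(\gamma,\tau_\gamma)\vol_\gamma$. Then $F_1(f,\tau_f)\vol_f=\chi\,a\cdot\xi+O(\vartheta)\vol_f$. This holds on $M_0$ by Taylor's formula, and off $M_0$ because $F_1$ is bounded. The expansion follows. For $f=\gamma+\delta k$ with small $\delta$ we have $\chi=1$ and $Y=O(\delta^2)$, so $a$ is the first variation. If $a=0$, then $F_1$ and its differential vanish on $\Gamma$, and so $|F_1|\le C\theta$.
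\end{proof}

Next we show that extension almost intertwines $A_\gamma$ and $A_f$.

\begin{lem}\label{lem:intertwine}
For every smooth $w\colon M\to\mathbb C^n$,
\[
\big\lVert A_f(\tilde w\circ f)-\widetilde{A_\gamma w}\circ f\big\rVert_{-1,f}\le C\norm w_{C^3}\sqrt{Z(f)}.
\]
\end{lem}

\begin{proof}
We may assume that $w$ is real and $\norm w_{C^3}=1$. Define vectors $b^i(y,\tau)\in\tau$ by $Q_\tau(D\tilde w(y)\Pi_\tau,V)=\sum_ib^i\cdot V^i$, where $V^i$ are the rows of $V$. Let $\beta^i$ be the contraction of $\vol_\gamma$ with the tangent field $b^i(\gamma,\tau_\gamma)$. Then
\[
dk^i\wedge\beta^i=b^i\cdot\nabla k^i\,\vol_\gamma,\qquad-d\beta^i=(A_\gamma w-w)^i\vol_\gamma .
\]
The extended form $\tilde\beta^i$ determines vectors $\hat b^i(y,\tau)\in\tau$ such that
\[
dk^i\wedge f^*\tilde\beta^i=\hat b^i(f,\tau_f)\cdot\nabla k^i\,\vol_f
\]
for every immersion $f$. On $\Gamma$ we have $\hat b^i=b^i$. By \eqref{eq:lip}, the Cauchy--Schwarz inequality and Stokes' theorem,
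\[
\int Q\big(\nabla(\tilde w\circ f),\nabla k\big)\vol_f=-\sum_i\int k^if^*d\tilde\beta^i+O\big(\sqrt Z\,\norm k_{1,f}\big).
\]
The function $-d\tilde\beta^i$ on $\RR^n\times\Gr$ agrees on $\Gamma$ with the extension of $(A_\gamma w-w)^i$. A second application of \eqref{eq:lip} finishes the proof.
\end{proof}

\subsection{The Hamiltonian}
Let $p=q\vol_\gamma$ be smooth with $\norm q_{C^r}\le\eps$, and let $u=A_\gamma^{-s}q$. Our calibration is the functional
\[
\Phi(f)=\int_M\chi\,p\cdot\xi .
\]
Its differential $\ell=d\Phi(f)$ is
\begin{equation}\label{eq:ell}
\ell(k)=\int\chi\,p\cdot k+2\int\rho''(|\xi|^2+|d\xi|^2)\,\big(\xi\cdot k+\langle d\xi,dk\rangle\big)\,p\cdot\xi .
\end{equation}
The second integrand is supported in $M_0\cap\{\vartheta\ge\eta^2/2\}$. Moreover $\chi p-\tilde q(f)\vol_f=O(\eps\sqrt\vartheta)\vol_f$. Consequently
\begin{gather}
\norm{\ell-\tilde q\circ f}_{-1,f}\le C\eps\sqrt Y,\label{eq:ell1}\\
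\Big|\ell(k)-\int\chi\,p\cdot k\Big|\le C\eps\,Y\sup_{M_0}(|k|+|dk|).\label{eq:ell2}
\end{gather}

\begin{prop}\label{prop:ham}
We have $\norm u_{C^8}\le C\eps$, and the functional $\partial_fH(\gamma,p)$ is a continuous vector-valued $m$-form $a$. For every $f\in\Imm$, with $\ell=d\Phi(f)$,
\begin{gather}
\norm{A_f^{-s}\ell-\tilde u\circ f}_{1,f}\le C\eps\sqrt{Y(f)},\label{eq:vel}\\
H(f,\ell)=H(\gamma,p)+\int_M\chi\,a\cdot\xi+O\big(\eps^2Y(f)\big).\label{eq:ham}
\end{gather}
\end{prop}

\begin{proof}
Fix $z$ with $\operatorname{Re}z\le\frac12$, and let $R_f=(A_f-z)^{-1}$ and $w=R_\gamma q$. Let $2j$ be the even number in $\{r-2,r-1\}$. The spectral theorem gives
\[
(1+|z|)\norm{A_\gamma^jw}_{L^2}\le C\norm{A_\gamma^jq}_{L^2}\le C\eps .
\]
The operator $A_\gamma^j\colon H^{2j}\to L^2$ is close to the isomorphism $A_e^j$, and $H^{2j}\subset C^8$. Thus
\begin{equation}\label{eq:w}
(1+|z|)\norm w_{C^8}\le C\eps .
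\end{equation}
By \eqref{eq:cauchy} this gives the bound for $u$.

We use $W=\tilde w\circ f$ as a trial function for $R_f\ell$. Let $\ell'=\ell-(A_f-z)W$ be the residual. Since $\tilde q=\widetilde{A_\gamma w}-z\tilde w$, Lemma~\ref{lem:intertwine} and \eqref{eq:ell1} give $\norm{\ell'}_{-1,f}\le C\eps\sqrt Y$. By \eqref{eq:res} we obtain $\norm{R_f\ell-W}_{1,f}\le C\eps\sqrt Y$. Integration against $\kappa$ proves \eqref{eq:vel}.

The symmetry of $R_f$ yields the identity
\[
\ell(R_f\ell)=2\ell(W)-\int(A_f-z)W\cdot W\,\vol_f+\ell'(R_f\ell').
\]
The last term is $O(\eps^2Y)$ by \eqref{eq:res}. For the first term, \eqref{eq:ell2} and Taylor's formula give
\[
\ell(W)=\int p\cdot w+\int\chi\,p\cdot D\tilde w(\gamma)\xi+O(\eps^2Y).
\]
The middle term is the surface integral of
\[
F(y,\tau)=(1-z)\,\tilde w\cdot\tilde w+Q_\tau(D\tilde w\,\Pi_\tau,D\tilde w\,\Pi_\tau).
\]
By \eqref{eq:w} we have $\norm F_{C^4}\le C\eps^2$, and Lemma~\ref{lem:taylor} applies. Altogether
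\[
\ell(R_f\ell)=p(R_\gamma p)+\int\chi\,a_z\cdot\xi+O(\eps^2Y),
\]
where the constant term is identified by setting $f=\gamma$. The forms $a_z$ do not depend on $f$, and they are bounded and continuous in $z$. Integration against $\kappa$ gives \eqref{eq:ham} for some continuous form $a$. For $f=\gamma+\delta k$ with small $\delta$ we have $\chi=1$, $\ell=p$ and $Y=O(\delta^2)$. Hence $a=\partial_fH(\gamma,p)$.
\end{proof}

\section{Minimizing geodesics on the space of immersions}
We call a geodesic $\gamma\colon[0,1]\to\Imm$ with momentum $p=q\vol_\gamma$ \emph{$\eps$-small} if $\norm{\gamma(t)-e}_{C^r}\le\eps$ and $\norm{q(t)}_{C^r}\le\eps$ for all $t$. We write $Y_t,Z_t,\Phi_t$ for the functionals associated with $(\gamma(t),p(t))$.

\subsection{The calibration inequality}
\begin{thm}\label{thm:main}
There are $\eps_0,c>0$ with the following properties. Let $\gamma$ be an $\eps_0$-small geodesic and let $f$ be any path of immersions with $f(0)=\gamma(0)$. Then
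\begin{equation}\label{eq:main}
E(f)\ge E(\gamma)+\Phi_1(f(1))+c\max_tY_t(f(t)).
\end{equation}
If $\gamma$ is horizontal, then also
\begin{equation}\label{eq:mainhor}
E(f)\ge E(\gamma)+\int_M\psi(f(1))\vol_{f(1)}+c\max_tY_t(f(t)).
\end{equation}
Here $\psi\in C_c^\infty(\RR^n)$ vanishes on the image of $\gamma(1)$. It is determined by $(\gamma(1),p(1))$ and is linear in $p(1)$.
\end{thm}

\begin{proof}
Let $\gamma$ be $\eps$-small. We write
\[
u=\dot\gamma,\qquad h=\dot f,\qquad v=h-\tilde u\circ f,\qquad Y=Y_t(f(t)),\qquad\ell=d\Phi_t(f(t)).
\]

\emph{Step 1: the Hamilton--Jacobi equation.}
The functional $\Phi_t$ depends on $\gamma(t)$ only through $\xi=f-\gamma(t)$. Hence, by \eqref{eq:ell2},
\[
(\partial_t\Phi_t)(f)=\int\chi\,\dot p\cdot\xi-\ell(u)=\int\chi\,\dot p\cdot\xi-2H(\gamma,p)+O(\eps^2Y).
\]
The geodesic equation says that $a=-\dot p$ in \eqref{eq:ham}. The linear terms therefore cancel in the sum
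\[
(\partial_t\Phi_t)(f)+H(f,\ell)=-H(\gamma,p)+O(\eps^2Y).
\]
We insert this into the identity
\[
\tfrac12G_f(h,h)=\ell(h)-H(f,\ell)+\tfrac12G_f(h-A_f^{-s}\ell,\,h-A_f^{-s}\ell).
\]
Using $G_f\ge\norm\cdot_{1,f}^2$ and \eqref{eq:vel}, we find
\[
\tfrac12G_f(h,h)\ge H(\gamma,p)+\frac d{dt}\Phi_t(f(t))+\tfrac14\norm v_{1,f}^2-C\eps^2Y .
\]
Since $\Phi_0(f(0))=0$, integration gives
\begin{equation}\label{eq:step1}
E(f)\ge E(\gamma)+\Phi_1(f(1))+\frac14\int_0^1\norm v_{1,f}^2dt-C\eps^2\max_tY .
\end{equation}

\emph{Step 2: the growth of the excess.}
We have $\dot\xi=v+\tilde u\circ f-\tilde u\circ\gamma$. On $M_0$ this implies $|\dot\xi|+|d\dot\xi|\le C(|v|+|\nabla v|+\eps\sqrt\vartheta)$, and thus
\[
|\dot\vartheta|\le C\sqrt\vartheta\,(|v|+|\nabla v|)+C\eps\vartheta .
\]
On $M_0$ the forms $\mu$ and $\vol_f$ are comparable, and off $M_0$ we have $\dot\vartheta=0$. Next, $|\partial_t\vol_f|\le C(|\nabla v|+\eps)\vol_f$ everywhere. Finally,
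\[
\Big|\frac d{dt}\int f^*\sigma\Big|=\Big|\int d\sigma(h,df,\dots,df)\Big|\le C\int\vartheta\,(|v|+\eps)\vol_f,
\]
because $d\sigma$ vanishes on $f(M_0)$. As $\vartheta\le C\sqrt\vartheta$, the Lipschitz function $Y$ satisfies
\[
|\dot Y|\le C\sqrt Y\norm v_{1,f}+C\eps Y\le C\big(\norm v_{1,f}^2+Y\big),\qquad Y(0)=0.
\]
Gr\"onwall's lemma gives $\max_tY\le C\int_0^1\norm v_{1,f}^2dt$. Together with \eqref{eq:step1} this proves \eqref{eq:main} for all small $\eps$, with $c$ independent of $\eps$.

\emph{Step 3: the horizontal case.}
At time $t=1$ put $\psi(y)=\tilde q(y)\cdot y-\widetilde{q\cdot\gamma}(y)$. Near $\gamma(M)$ this equals $q(x)\cdot(y-\gamma(x))$ with $x=\pi\Theta^{-1}y$. So $\psi\circ\gamma=0$, and $(\nabla\psi)\circ\gamma=q$ because $q$ is normal. Since $\norm\psi_{C^2}\le C\eps$, we obtain
\[
\psi(f)\vol_f=\chi\,p\cdot\xi+O(\eps\vartheta)\vol_f .
\]
Thus $\Phi_1(f)=\int\psi(f)\vol_f+O(\eps Y)$. For small $\eps$ the error is absorbed by the last term of \eqref{eq:main}.
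\end{proof}

\subsection{The geodesic distance}
Appendix~\ref{app} shows that nearby immersions are joined by small geodesics. We can now prove that these realize the distance.

\begin{thm}\label{thm:imm}
Every embedding $e$ has a neighborhood $\cU$ in $\Imm$ such that any $f_0,f_1\in\cU$ are joined by a smooth geodesic of length $\dist(f_0,f_1)$. Up to a change of the time parameter it is the only path of this length from $f_0$ to $f_1$. Moreover, every geodesic consisting of embeddings is uniquely minimizing on all sufficiently short time intervals.
\end{thm}

\begin{proof}
Let $\gamma$ be a nonconstant $\eps_0$-small geodesic. For a path $f$ with the same endpoints we have $\Phi_1(f(1))=0$. By \eqref{eq:main}, $\gamma$ minimizes the energy, and hence the length.

Suppose that $f$ has the same length $L$, and let $L(t)$ be the length of $f|_{[0,t]}$. Parametrize $f$ by $t'=(L(t)+\delta t)/(L+\delta)$. The resulting energies tend to $E(\gamma)$ as $\delta\to0$, so \eqref{eq:main} gives $Y_{t'}(f(t))\to0$. Hence $f(t)=\gamma(L(t)/L)$.

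The first two assertions now follow from Proposition~\ref{prop:bvp}(1). For the last one, take $e=\gamma(t_0)$. A short piece of $\gamma$ near $t_0$ becomes $\eps_0$-small when it is rescaled to $[0,1]$.
\end{proof}

\begin{rem}[Sharpness of the order]
Let $m\ge2$ and $0\le s<1$. On the orbit $e\circ\Diff$ the Sobolev metric is a right-invariant $H^s$-metric. By a theorem of Jerrard and Maor \cite{JM}, its distance vanishes on the identity component. So there are distinct embeddings arbitrarily close to $e$ which have distance zero, and no minimizing path joins them.
\end{rem}

\section{An application: registration and means of shapes}
\begin{thm}\label{thm:shape}
Let $e$ be an embedding and let $\lambda_1,\dots,\lambda_N>0$ have sum one. Then $\dist([e],[f])>0$ for every immersion $f$ with $[f]\neq[e]$. Furthermore, $e$ has a neighborhood $\cU$ in $\Imm$ with the following properties.
\begin{enumerate}
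\item For $f_0,f_1\in\cU$ the infimum in \eqref{eq:quot} is attained by exactly one $\ph\in\Diff$. There is a unique minimizing path from $f_0$ to $f_1\circ\ph$, up to the time parameter, and it is a smooth horizontal geodesic.
\item For $f_1,\dots,f_N\in\cU$ the function $[f]\mapsto\sum_i\lambda_i\dist([f_i],[f])^2$ has exactly one minimizer on $\Imm/\Diff$, and it is a smooth embedded shape.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\gamma$ be an $\eps_0$-small horizontal geodesic. The functionals $\int\psi(f)\vol_f$ and $Z_1\le CY_1$ are invariant under $\Diff$. So \eqref{eq:mainhor} implies, for every $f\in\Imm$,
\begin{equation}\label{eq:potential}
\tfrac12\dist([\gamma(0)],[f])^2\ge E(\gamma)+\int_M\psi(f)\vol_f+cZ_1(f).
\end{equation}
Equality holds for $f=\gamma(1)$. For the constant geodesic at $e$ we have $\psi=0$, and the first assertion follows from \eqref{eq:Zzero}.

(1) Proposition~\ref{prop:bvp}(2) provides such a geodesic from $f_0$ to some $f_1\circ\ph$. It realizes the distance of the shapes by \eqref{eq:potential}. Suppose that $\ph'$ also attains the infimum. Then there are paths from $f_0$ to $f_1\circ\ph'$ whose energies tend to $E(\gamma)$. Since $\psi\circ f_1=0$, inequality \eqref{eq:mainhor} forces $Y_1(f_1\circ\ph')=0$. As $f_1$ is injective, $\ph'=\ph$. The uniqueness of the path was shown in the proof of Theorem~\ref{thm:imm}.

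(2) Take $\bar f$ and the geodesics $\gamma_i$ from Proposition~\ref{prop:bvp}(3). We apply \eqref{eq:potential} to their time reversals, which all end at $\bar f$. The weighted sum of their final momenta is zero, so $\sum\lambda_i\psi_i=0$. Summing the inequalities gives
\[
\sum_i\lambda_i\dist([f_i],[f])^2\ge\sum_i\lambda_i\dist([f_i],[\bar f])^2+2cZ(f),
\]
where $Z$ is the excess over $\bar f$. We conclude by \eqref{eq:Zzero}.
\end{proof}

\begin{rem}[Relaxed matching]
Algorithms such as those in \cite{BCHH,HSKCB} impose the endpoint only approximately, as a varifold. Let $\gamma$ be the geodesic in (1). Let $f^j$ be paths from $f_0$ such that the area measures of $f^j(1)$ converge weakly on $\RR^n$ to that of $f_1$. Then the middle term of \eqref{eq:mainhor} tends to zero, so $\liminf E(f^j)\ge E(\gamma)$. If $E(f^j)\to E(\gamma)$, then $\max_tY_t(f^j(t))\to0$. Thus $f^j(t)$ and $df^j(t)$ converge in measure to $\gamma(t)$ and $d\gamma(t)$, uniformly in $t$.
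\end{rem}

\section{The generalized Ebin metric near convex hypersurfaces}
We now drop the term of order zero and consider
\[
G^\circ_f(h,h)=\int_MQ_{\tau_f}(\nabla h,\nabla h)\vol_f .
\]
For $Q(U,V)=\tr(UV^T)$ this is the pullback of the metric of \cite{BKPS}. It defines a metric on immersions modulo translations. In this section energies and geodesics refer to $G^\circ$. The momentum is $p=G^\circ_\gamma(\dot\gamma,\cdot)$, and $\eps$-small means $\norm{\gamma-e}_{C^r}\le\eps$ and $\norm{\dot\gamma}_{C^r}\le\eps$. We write $\norm{\nabla v}$ for the norm in $L^2(\vol_f)$.

\begin{thm}\label{thm:convex}
Let $n=m+1\ge3$, and let $e$ be an embedding onto the boundary of a convex body with positive principal curvatures. Then $e$ has a neighborhood $\cU$ with the following property. For $f_0,f_1\in\cU$, the infimum of the $G^\circ$-lengths of all paths from $f_0$ to the immersions $f_1\circ\ph+y$, with $\ph\in\Diff$ and $y\in\RR^n$, is attained by a smooth horizontal geodesic. Up to the time parameter, all minimizing paths have the same projection to $\Imm/(\Diff\times\RR^n)$.
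\end{thm}

Step 2 of the proof of Theorem~\ref{thm:main} used the $L^2$-norm of $v$, which is no longer controlled. We will bound the excess by an isoperimetric deficit instead.

\subsection{The Wulff deficit}
We may assume that the origin lies inside $e(M)$ and that the oriented unit normal $\nu_e$ points outward. For $\gamma$ close to $e$, let $K$ be the convex body bounded by $\gamma(M)$. Let $S$ be its support function and $|\cdot|_K$ its gauge. Put
\[
P(f)=\int_MS(\nu_f)\vol_f,\qquad V(f)=\frac1n\int_Mf\cdot\nu_f\,\vol_f .
\]
For a set $\Omega$ of finite perimeter let $P(\Omega)=\int_{\partial^*\Omega}S(\nu)$. The Wulff inequality states that $P(\Omega)\ge n|K|^{1/n}|\Omega|^{m/n}$, with equality for $K$. In particular $\gamma$ is a critical point of $P-mV$.

We use Neumayer's strong form of this inequality \cite[Theorem 1.3]{Neu}. If $|\Omega|$ is comparable to $|K|$, then there is a point $y_0$ with
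\begin{equation}\label{eq:neu}
P(\Omega)-m\int_\Omega\frac{dy}{|y-y_0|_K}\le C\big(P(\Omega)-n|K|^{1/n}|\Omega|^{m/n}\big).
\end{equation}
The constant depends only on $n$ and on positivity, ellipticity and $C^2$-bounds for $S$. It is therefore uniform in $\gamma$.

For a large constant $C_0$ define
\[
\cD^0(f)=P(f)-n|K|-m(V(f)-|K|),\qquad\cD(f)=\cD^0(f)+C_0(V(f)-|K|)^2 .
\]
Both functionals are invariant under reparametrizations and translations.

\begin{lem}\label{lem:coercive}
We have $\cD(f)\ge(V(f)-|K|)^2$. There is $c_0>0$ such that, if $\cD(f)\le c_0$, then $Z(f-y_0)\le C\cD(f)$ for some $y_0\in\RR^n$.
\end{lem}

\begin{proof}
Let $w\colon\RR^n\to\mathbb Z$ be the winding number of $f$. Then $Dw=-f_*(\nu_f\vol_f)$ and $\int w=V$. Let $V_1\ge V_2\ge\dots$ be the volumes of the sets $\{w\ge j\}$ and $\{w\le-j\}$ for $j\ge1$. The coarea formula and the Wulff inequalities for $K$ and $-K$ give
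\[
n|K|^{1/n}\sum_iV_i^{m/n}\le P(f).
\]
Since $\sum V_i\ge|V|$, the number $\delta=P(f)-n|K|^{1/n}|V|^{m/n}$ is nonnegative. For all real $V$ we have
\begin{equation}\label{eq:concave}
n|K|^{1/n}|V|^{m/n}-n|K|-m(V-|K|)\ge-C(V-|K|)^2 .
\end{equation}
Hence $\cD\ge\delta+(V-|K|)^2$ if $C_0$ is large.

Now let $\cD$ be small. From $\sum V_i^{m/n}\ge V_1^{-1/n}V$ we obtain $V_1\ge V-C\delta$. It follows that $V_1=V+O(\delta)$ and $\sum_{i\ge2}V_i^{m/n}\le C\delta$. So the largest set is $\Omega=\{w\ge1\}$. As $P(\Omega)\le P(f)$, the right side of \eqref{eq:neu} is $O(\delta)$. We translate $f$ so that $y_0=0$. Since $m\int_K|y|_K^{-1}dy=n|K|$, the left side of \eqref{eq:neu} equals
\[
\big[P(\Omega)-n|K|-m(|\Omega|-|K|)\big]+m\int_{\Omega\triangle K}\big|1-|y|_K^{-1}\big|\,dy .
\]
The bracket is at least $-C\cD$ by the Wulff inequality and \eqref{eq:concave}. Using also $\int|w-1_\Omega|\le C\delta$, we conclude that
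\begin{equation}\label{eq:bulk}
\int|w-1_K|\,\min\{1,\dist(\cdot,\partial K)\}\,dy\le C\cD .
\end{equation}
This bounds $\int f^*\sigma-\mu(M)=\int(w-1_K)\,d\sigma$, because $d\sigma=0$ near $\partial K$.

Choose a smooth function $\alpha\colon[0,\infty)\to[0,1]$ which equals $(a-1)^2$ near $a=1$, is positive elsewhere, and equals $1$ near $0$ and $\infty$. Let $\Xi(y)=(1-\alpha(|y|_K))\,y/|y|_K$. The body $K$ has interior tangent balls of a fixed radius, so $S(\nu)-x\cdot\nu\ge c|\nu-\nu_K(x)|^2$ for $x\in\partial K$. Therefore $S(\nu)-\Xi(y)\cdot\nu\ge c\,\theta(y,\nu)$. By the divergence theorem,
\[
c\int\theta\vol_f\le P(f)-\int w\dv\Xi=\cD^0(f)-\int(w-1_K)(\dv\Xi-m).
\]
The function $\dv\Xi-m$ is bounded and Lipschitz, and it vanishes on $\partial K$. So the right side is at most $C\cD$ by \eqref{eq:bulk}.
\end{proof}

\begin{lem}\label{lem:closed}
Let $b^i(y,\tau)\in\tau$ satisfy $\norm b_{C^3}\le1$, and put
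\[
\mathcal B_f(v)=\sum_i\int b^i(f,\tau_f)\cdot\nabla v^i\vol_f .
\]
If $\mathcal B_\gamma=0$, then $|\mathcal B_f(v)|\le C\sqrt{Z(f)}\,\norm{\nabla v}$.
\end{lem}

\begin{proof}
Define $\beta^i$ from $b^i$ as in Lemma~\ref{lem:intertwine}. These $(m-1)$-forms are now closed. Since $M$ is a sphere and $m\ge2$, we have $\beta^i=d\beta_0^i$ with $\norm{\beta_0^i}_{C^2}\le C$. We repeat the argument of that lemma with the closed extension $d\tilde\beta_0^i$ in place of $\tilde\beta^i$. The term produced by Stokes' theorem is then zero.
\end{proof}

\begin{lem}\label{lem:dD}
If $\cD(f)\le c_0$, then
\[
|dV(f)[v]|\le C\norm{\nabla v},\qquad|d\cD^0(f)[v]|\le C\sqrt{\cD(f)}\,\norm{\nabla v}.
\]
\end{lem}

\begin{proof}
After a translation $Z(f)\le C\cD(f)$. Also $\int\vol_f\le CP(f)\le C$. We have $dV(f)[v]=\sum_i\int v^if^*\omega_i$, where $\omega_i$ is the contraction of $dy^1\wedge\dots\wedge dy^n$ with the $i$-th basis vector. Let $\Psi\colon\RR^n\to\RR^n$ be smooth, zero on a large ball $B$ around $K$, and the identity outside a larger ball. Put
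\[
J(v)=\sum_i\int v^i(\Psi\circ f)^*\omega_i .
\]
The forms $\omega_i-\Psi^*\omega_i$ have compactly supported primitives. By Stokes' theorem, $dV-J$ is a functional of the type $\mathcal B_f$, and so it is bounded by $C\norm{\nabla v}$. The functional $dP-m(dV-J)$ is of the same type and vanishes at $\gamma$, so Lemma~\ref{lem:closed} applies to it. It remains to show that $|J(v)|\le C\sqrt Z\,\norm{\nabla v}$.

The differential of $\Psi\circ f$ is bounded with respect to $g_f$. It vanishes outside the set $M_1=\{f\notin B\}$, whose volume is at most $CZ$. For a regular value $a$ of $v^i$, let $\mathcal A(a)$ be the $(m-1)$-dimensional $g_f$-measure of $\{v^i=a\}\cap M_1$. Note that $\omega_i$ is the volume form of a coordinate hyperplane. The isoperimetric inequality for the degree of a map into $\RR^m$ therefore gives
\[
\Big|\int_{\{v^i>a\}}(\Psi\circ f)^*\omega_i\Big|\le C\min\{Z,\mathcal A(a)^{m/(m-1)}\}\le C\mathcal A(a).
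\]
Since $\int_M(\Psi\circ f)^*\omega_i=0$, integrating over $a\in\RR$ and using the coarea formula yields $|J(v)|\le C\int_{M_1}|\nabla v|\vol_f\le C\sqrt Z\,\norm{\nabla v}$.
\end{proof}

\subsection{A calibration by the Gauss map}
\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By Proposition~\ref{prop:bvp} there is an $\eps$-small horizontal geodesic $\gamma$ between the two classes. Let $u=\dot\gamma$, and let $\cD_t$, $\cD^0_t$ and $Z_t$ be associated with $\gamma(t)$.

We first choose functions $\psi_t$ on the unit sphere such that
\[
\Phi_t(f)=\int_M\psi_t(\nu_f)\vol_f\quad\text{satisfies}\quad d\Phi_t(\gamma(t))=p(t).
\]
Both sides of this equation are normal. Under the Gauss map it becomes the linearized Minkowski problem, with the operator
\[
\psi\mapsto\tr\big(\operatorname{cof}(\nabla^2S+S\,\mathrm{Id})\,(\nabla^2\psi+\psi\,\mathrm{Id})\big).
\]
This operator is elliptic and self-adjoint, and its kernel consists of the linear functions \cite{CY}. The solvability condition is $\int p=0$, which holds because $G^\circ$ annihilates constants. We take $\psi_t$ orthogonal to the kernel. Since $p$ and $\dot p$ are $O(\eps)$ in $C^{r-2}$, Schauder estimates give $\norm{\psi_t}_{C^6}+\norm{\partial_t\psi_t}_{C^4}\le C\eps$.

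Let $f$ be a competing path with $E(f)\le E(\gamma)+\eps^2$, and put $\cD=\cD_t(f(t))$. Consider a time at which $\cD\le c_0$. Translate $f$ so that $Z=Z_t(f(t))\le C\cD$, and write $\dot f=W+v$ with $W=\tilde u\circ f$. We claim that
\begin{align}
|\dot\cD|&\le C\big(\norm{\nabla v}^2+\cD\big),\label{eq:c1}\\
R&\ge c\norm{\nabla v}^2-C\eps\cD,\label{eq:c2}
\end{align}
where
\[
R=\tfrac12G_f^\circ(\dot f,\dot f)-\tfrac12G^\circ_\gamma(u,u)-\frac d{dt}\big(\Phi_t(f(t))-\Phi_t(\gamma(t))\big).
\]
Note that $\cD$ and $R$ do not depend on the translation.

To prove \eqref{eq:c1}, consider the functional $f\mapsto(\partial_t\cD^0_t)(f)+d\cD^0_t(f)[\tilde u\circ f]$. Up to an additive constant it is a surface integral whose integrand is $O(\eps)$ in $C^4$. Differentiating the identities $\cD^0_t(\gamma(t))=0$ and $d\cD^0_t(\gamma(t))=0$ in $t$ shows that its value and its first variation vanish at $\gamma(t)$. By Lemma~\ref{lem:taylor} it is $O(\eps Z)$. Similarly, \eqref{eq:decomp} and \eqref{eq:lip} give $dV(f)[W]-dV(\gamma)[u]=O(\eps\sqrt Z)$. Lemma~\ref{lem:dD} bounds the contribution of $v$. Altogether $|\dot\cD|\le C\sqrt\cD\,\norm{\nabla v}+C\eps\cD$, which implies \eqref{eq:c1}.

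To prove \eqref{eq:c2}, let
\[
I(f)=\tfrac12G_f^\circ(W,W)-(\partial_t\Phi_t)(f)-d\Phi_t(f)[W].
\]
Then
\[
R=I(f)-I(\gamma)+\big(G^\circ_f(W,v)-d\Phi_t(f)[v]\big)+\tfrac12G^\circ_f(v,v).
\]
The functional $I$ is a surface integral whose integrand is $O(\eps)$ in $C^4$. Since $d\Phi_t(\gamma(t))=p(t)=G^\circ_\gamma(u,\cdot)$ for all $t$, its first variation at $\gamma$ is $\frac12\partial_fG^\circ_\gamma(u,u)-\dot p=0$. So $I(f)-I(\gamma)=O(\eps Z)$ by Lemma~\ref{lem:taylor}. The term in parentheses is $O(\eps\sqrt Z\,\norm{\nabla v})$ by Lemma~\ref{lem:closed}. This proves \eqref{eq:c2}.

We have $\cD=0$ at $t=0$, and $\norm{\nabla v}^2\le C(G^\circ_f(\dot f,\dot f)+\eps^2)$ as long as $\cD\le c_0$. By \eqref{eq:c1} and continuity, $\cD\le C\eps^2<c_0$ on all of $[0,1]$. The boundary conditions give $\int_0^1R\,dt=E(f)-E(\gamma)$. Combining \eqref{eq:c1} and \eqref{eq:c2} with Gr\"onwall's lemma, we obtain
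\[
\max_t\cD\le C\big(E(f)-E(\gamma)\big)+C\eps\max_t\cD .
\]
For small $\eps$ this means $E(f)\ge E(\gamma)+c\max_t\cD$. So $\gamma$ is minimizing. By Lemma~\ref{lem:coercive} and \eqref{eq:Zzero}, $\cD_t$ vanishes only on the class of $\gamma(t)$. Uniqueness now follows by the change of time parameter used for Theorem~\ref{thm:imm}.
\end{proof}

\appendix
\section{The boundary value problems}\label{app}
Here we construct the small geodesics used above, by the method of Ebin and Marsden \cite{EM}.

\begin{prop}\label{prop:bvp}
Let $\eps>0$ and let $\lambda_1,\dots,\lambda_N>0$ have sum one. There is a neighborhood $\cU$ of $e$ in $\Imm$ such that the following holds for all $f_i\in\cU$.
\begin{enumerate}
\item An $\eps$-small geodesic joins $f_0$ to $f_1$.
\item An $\eps$-small horizontal geodesic joins $f_0$ to $f_1\circ\ph$ for some $\ph\in\Diff$.
\item There are $\bar f\in\Imm$, $\ph_i\in\Diff$ and $\eps$-small horizontal geodesics $\gamma_i$ from $\bar f$ to $f_i\circ\ph_i$, $1\le i\le N$, such that $\sum\lambda_i\dot\gamma_i(0)=0$.
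\end{enumerate}
Statement (2) also holds for $G^\circ$, modulo translations.
\end{prop}

\begin{proof}
Fix a large integer $l$ with $H^{l-2s}\subset C^r$. We need two facts on a neighborhood of $e$ in $H^l$. First, $f\mapsto A_f^s$ is a smooth map into the isomorphisms $H^l\to H^{l-2s}$. Second, the geodesic equation is a smooth ordinary differential equation there.

For $A_f=1+\Delta_f$ these facts are \cite[Lemma 3.1(e) and Section 4]{BHM20}. For $s=1$ and general $Q$ they can be seen directly. The operator $h\mapsto A_fh\vol_f$ has divergence form, its coefficients are smooth functions of $df$, and it is invertible at $e$. The force in \eqref{eq:geo} is the divergence of a smooth function of $(d\gamma,\dot\gamma,d\dot\gamma)$. So \eqref{eq:geo} is a smooth equation for $(\gamma,p)\in H^l\times H^{l-2}$. The same argument applies to $G^\circ$ on $H^l/\RR^n$, with momenta of integral zero.

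(1) By the inverse function theorem, the initial velocity $\log_{f_0}f_1\in H^l$ of a connecting geodesic is a smooth function of $(f_0,f_1)$ near $(e,e)$, and it vanishes at $(e,e)$. It remains to see that the geodesic $\gamma$ is smooth when $f_0$ and $f_1$ are. Given $x\in M$, choose a smooth family $\phi_a\in\Diff$, $a\in\RR^m$, such that $\phi_0=\mathrm{id}$ and $a\mapsto\phi_a(x)$ is a local diffeomorphism. The data $f_i\circ\phi_a$ depend smoothly on $a$ in $H^l$. By invariance and local uniqueness, the corresponding solution is $\gamma\circ\phi_a$. Hence $(t,a)\mapsto\gamma(t)(\phi_a(x))$ is smooth.

(2) We solve
\[
df_0^T\,A_{f_0}^s\log_{f_0}(f_1\circ\ph)=0\in H^{l-2s}(T^*M)
\]
for an $H^l$-diffeomorphism $\ph$ near the identity. Composition is a $C^1$ map into $H^l$ for $f_1\in H^{l+1}$, and it is smooth in $\ph$ for a fixed smooth $f_1$ \cite{IKT}. At $f_0=f_1=e$ the derivative with respect to $\ph$ is
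\[
T=de^TA_e^s\,de\colon H^l(TM)\to H^{l-2s}(T^*M).
\]
This is a symmetric, positive, elliptic pseudodifferential operator of order $2s$, and hence an isomorphism. The analogous operator for $G^\circ$ is also positive, because no nonzero constant vector is everywhere tangent to $e(M)$. The implicit function theorem gives a locally unique solution $\ph$ at which the derivative is still invertible. Replacing $f_0$ by $f_0\circ\phi_a$ replaces $\ph$ by $\ph\circ\phi_a$. So $\ph$ is smooth by the argument in (1).

(3) Fix $\ph_1=\mathrm{id}$ and let $h_i=\log_{\bar f}(f_i\circ\ph_i)$. We solve
\[
\sum_i\lambda_ih_i=0,\qquad d\bar f^{\,T}A_{\bar f}^sh_i=0\quad(2\le i\le N)
\]
for $(\bar f,\ph_2,\dots,\ph_N)$. The vector $h_1$ is then horizontal as well. At the trivial solution, a variation $(k,X_2,\dots,X_N)$ changes $h_i$ by $de\,X_i-k$, where $X_1=0$. The first linearized equation determines $k$ in terms of the $X_i$. The others then prescribe $T(X_i-\sum_j\lambda_jX_j)$ for $i\ge2$. Since $\lambda_1>0$, this determines the $X_i$ uniquely. So the implicit function theorem applies. Replacing $f_1$ by $f_1\circ\phi_a$ composes the whole solution with $\phi_a$, which proves its smoothness as before.
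\end{proof}

\end{document}
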